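\documentclass[reprint,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{cleveref}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\Or}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Flat-Space Limit of Type IIB AdS Coupled to a Bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the flat-space limit of AdS coupled to a bath, so far known for thin branes, exists in type IIB supergravity with quantized fluxes, and we determine it exactly. For every sequence of half-BPS boundary conditions of $\mathcal N=4$ super-Yang--Mills with fixed rank $N$, diverging AdS$_4$ length $\ell$ and finite non-zero string coupling, the boosted dual converges to the full asymptotically flat D3-brane. If the coupling of the bath is matched, convergence extends across the horizon, behind which the bath survives. We classify all flat limits of these vacua in which the throat keeps a finite size. None of them is a Randall--Sundrum model: gravity stays dynamical, but in ten dimensions.

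We also prove that $c_\text{defect}\geq\frac{16}{5}N^2(\ell/L)^8$ at large $\ell$, and find the coefficient $7\zeta(3)$ for an explicit family of quivers. The triple-scaling limit therefore cannot hold $e^{2\eta}/c_\text{defect}$ fixed, with $\eta$ the boost parameter. It is realized with $e^{8\eta}/c_\text{defect}$ fixed.
\end{abstract}

\maketitle

\section{Introduction}
One way to approach holography in flat space is to send the AdS length to infinity in a duality we already trust \cite{Susskind,Polchinski}. Neuenfeld \cite{Neuenfeld} showed how to do this for AdS coupled to a bath. In the Karch--Randall model \cite{KR} one makes the brane tension critical and simultaneously boosts the boundary of the dual boundary conformal field theory (BCFT). The outcome is the Randall--Sundrum II model \cite{RS}, with a bath attached at null infinity. Flat end-of-the-world branes were studied further in \cite{HOTW}, and the limit was extended to wedge holography in \cite{MS}.

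These constructions use a thin brane whose tension can be dialed, and the dual BCFT is not known. Whether the limit exists in a top-down model was left open in \cite{Neuenfeld}. The natural candidate is $\mathcal N=4$ super-Yang--Mills (SYM) with half-BPS boundary conditions \cite{GW}, whose duals are known explicitly \cite{DEG,ABBS,ABEG}.

There are reasons to expect a different outcome there. Smooth Randall--Sundrum compactifications face a no-go theorem \cite{MN}. The ten-dimensional ``brane'' becomes thick as it becomes flat \cite{BE,VRW}, and on this basis Bachas and Lavdas \cite{BL} estimated that the squared graviton mass, in units of the AdS$_4$ length $\ell$, falls as $\ell^{-8}$. Van Raamsdonk and Waddell \cite{VRW} constructed flux-quantized sequences which play the role of near-critical branes. Their limit involves no boost. It pushes the brane to infinity and leaves AdS$_5\times S^5$.

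In this paper we take the boosted limit of these solutions. We prove that it exists and does not depend on the details of the boundary theory. It is the asymptotically flat D3-brane, joined at its horizon to a patch of AdS$_5\times S^5$ which carries the bath. We then classify all other ways of flattening these vacua with a throat of finite size. Finally, we turn the estimate of \cite{BL} into inequalities with explicit constants for arbitrary quivers, and use them to find the top-down triple-scaling limit.

The full D3-brane has been approached before through the Coulomb branch and irrelevant deformations \cite{Hashimoto,Intriligator}, see also \cite{JMP}. Here it is a limit of conformal vacua at fixed rank. The question of which brane intersections have the AdS$_4$ solutions as their near-horizon limit is a different one and is treated in \cite{Bena}. All our statements concern classical solutions with quantized fluxes. The longer derivations are collected in the appendix.

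\section{Type IIB coupled to a Bath}
The duals are fibrations of AdS$_4\times S^2\times S^2$ over the quadrant $w=y_1+iy_2=re^{i\theta}$, $y_i\geq0$ \cite{DEG,ABBS,ABEG}. They are fixed by $h_1=\re A_1$ and $h_2=\im A_2$, where
\begin{align}
\label{eq:A}
\begin{split}
A_1&=\frac{a_1}{w}+\alpha'\sum_A p_A\artanh\frac{w}{\xi_A},\\
A_2&=-\frac{a_2}{w}+\alpha'\sum_B q_B\arctan\frac{w}{\zeta_B}.
\end{split}
\end{align}
All parameters are positive. There are $p_A$ D5-branes at $w=\xi_A$ and $q_B$ NS5-branes at $w=i\zeta_B$, and we take both kinds to be present. Our radial coordinate is the inverse of that in \cite{VRW}. With $\nabla$ the flat gradient, define
\begin{align}
\W=-\frac{\nabla h_1\cdot\nabla h_2}{h_1h_2},\qquad K_i=|\nabla h_i|^2+\W h_i^2 .
\end{align}
The functions of \cite{DEG} are $W=-\frac12h_1h_2\W$ and $N_i=\frac12h_1h_2K_i$. The string coupling is then $e^{\Phi}=\sqrt{K_2/K_1}$, and the Einstein metric is
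\begin{align}
\label{eq:metric}
\begin{split}
ds^2={}&2(K_1K_2)^{1/4}\Big[\W^{-1/2}ds^2_{\text{AdS}_4}\\
&+\W^{1/2}\sum_{i=1,2}\Big(dy_i^2+\frac{h_i^2}{K_i}d\Omega_{(i)}^2\Big)\Big].
\end{split}
\end{align}
The AdS and sphere line elements have unit radius throughout.

The bath is the asymptotic AdS$_5\times S^5$ region at $w\to0$. It has coupling $a_2/a_1$ and radius
\begin{align}
\label{eq:L}
L^4=8(a_1b_2+a_2b_1)=4\pi N\alpha'^2,
\end{align}
where $b_1=\alpha'\sum_A p_A/\xi_A$ and $b_2=\alpha'\sum_B q_B/\zeta_B$. Newton's constant is $G_{10}=\pi^4L^8/2N^2$. Flux quantization requires that $p_A$, $q_B$ and the linking numbers
\begin{align}
\label{eq:linking}
\begin{split}
n_A&=\frac{2a_2}{\pi\alpha'\xi_A}+\frac2\pi\sum_Bq_B\arctan\frac{\zeta_B}{\xi_A},\\
\hat n_B&=\frac{2a_1}{\pi\alpha'\zeta_B}+\frac2\pi\sum_Ap_A\arctan\frac{\xi_A}{\zeta_B}
\end{split}
\end{align}
be positive integers \cite{ABBS,ABEG,VRW}.

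Our main tool is a formula for $\W$ in which every term is positive. Introduce the measures $m_1=a_1\delta_0+\alpha'\sum_Ap_A\xi_A\delta_{\xi_A}$ and $m_2=a_2\delta_0+\alpha'\sum_Bq_B\zeta_B\delta_{\zeta_B}$, and set
\begin{align}
\label{eq:UV}
U_i=\int\frac{\xi^2\,dm_i(\xi)}{|\xi^2\mp w^2|^2},\qquad V_i=\int\frac{dm_i(\xi)}{|\xi^2\mp w^2|^2}.
\end{align}
Here and below the upper sign refers to $i=1$. Then $A_i'=\int dm_i/(\xi^2\mp w^2)=U_i\mp\bar w^2V_i$. Since $\nabla h_1\cdot\nabla h_2=\im(\overline{A_1'}A_2')$, it follows that
\begin{align}
\label{eq:key}
\W\,h_1h_2=2y_1y_2\,(U_1V_2+U_2V_1).
\end{align}

\section{The Flat-Space Limit}
\subsection{The AdS$_4$ Length}
There is no tension in \cref{eq:A}, so we first need a replacement for the curvature radius of the brane. We define
\begin{align}
\label{eq:ell}
\ell^4=\frac{2b_1b_2}{\lambda_1+\lambda_2},\qquad \eps=\frac L\ell,
\end{align}
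with $b_1\lambda_1=\alpha'\sum_Ap_A/\xi_A^3$ and $b_2\lambda_2=\alpha'\sum_Bq_B/\zeta_B^3$. If the bath is removed by setting $a_i=0$, then $w=0$ is a smooth point with AdS$_4$ radius $\ell$ and string coupling $b_2/b_1$. The flat-space limit is
\begin{align}
\label{eq:limit}
\ell\to\infty,\quad \frac{b_2}{b_1}\to g\in(0,\infty),\quad N,\alpha'\text{ fixed}.
\end{align}
We assume nothing else. In particular, the number of five-brane stacks may grow without bound.

The quantities in \cref{eq:limit} are invariant under rescalings of $w$. We use this freedom to set $4b_1b_2=\ell^2L^2$, after which \cref{eq:L,eq:ell} read
\begin{align}
\label{eq:norm}
\frac{a_1}{b_1}+\frac{a_2}{b_2}=\lambda_1+\lambda_2=\frac{\eps^2}{2}.
\end{align}
Let $\Lambda$ be the smallest of all $\xi_A$ and $\zeta_B$. From $\lambda_i\leq\Lambda^{-2}$ we get $\eps\leq2/\Lambda$. Moreover, $p_A\geq1$ implies $\alpha'/\xi_A^3\leq b_1\eps^2/2$, and similarly for $\zeta_B$. The $b_i$ are of order $L^2/\eps$, so
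\begin{align}
\label{eq:recede}
\Lambda\geq C(g,N)\,\eps^{-1/3}\to\infty .
\end{align}
Charge quantization thus drives every five-brane out of the region $r=\Or(1)$.

\subsection{Boosting the Bath}
Define the rapidity $\eta$ and the slicing coordinate $\mu$ by
\begin{align}
\label{eq:eta}
e^{\eta}=2\ell/L,\qquad r=e^{\mu-\eta}.
\end{align}
This is the rapidity used in \cite{Neuenfeld}, with $\mu_0=0$ there. The coordinate $\mu$ and the AdS$_4$ fiber form a reference space $ds^2_{\text{AdS}_5}=d\mu^2+\cosh^2\!\mu\,ds^2_{\text{AdS}_4}$, while $\theta$ and the two spheres form an $S^5$. We embed the reference space as $X^+X^--X^aX_a=1$, $a=0,\dots,3$, with $X^+-X^-=2\sinh\mu$. The boosted coordinates are $Z^\pm=e^{\mp\eta}X^\pm$ and $Z^a=X^a$. In these coordinates
\begin{align}
\label{eq:sigma}
r-\frac{\eps^2}{4r}=\sigma\equiv Z^+-\frac{\eps^2}{4}Z^-,
\end{align}
so that $r\to\max(Z^+,0)$. By \cref{eq:recede}, any compact set in the boosted AdS$_5\times S^5$ eventually lies in $r\ll\Lambda$.

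The bath occupies the part $\sigma<0$ of the conformal boundary. With $Z^\pm=\cosh\rho\cos\tau\pm\sinh\rho\cos\vartheta$, its edge is at $\cos\vartheta=-\tanh\eta\cos\tau$. The defect therefore becomes null exactly as in \cite{Neuenfeld}.

\subsection{The Limiting Geometry}
Our main result is that the limiting metric is
\begin{align}
\label{eq:main}
\frac{ds^2}{L^2}=\frac{ds^2_{\text{AdS}_5}+r^2dr^2}{\sqrt{1+r^4}}+\sqrt{1+r^4}\,d\Omega_5^2,
\end{align}
with $r=\max(Z^+,0)$, in the following sense.

\emph{(i) For every flux-quantized sequence obeying \cref{eq:limit}, the metric converges to \cref{eq:main} with all derivatives on compact subsets of $Z^+>0$. There $e^\Phi\to g$, the three-forms tend to zero, and the five-form tends to that of $N$ D3-branes.}

\emph{(ii) If the couplings are matched, $a_2/a_1=b_2/b_1$, then the metric and $e^\Phi$ converge uniformly on all compact sets, including those which meet $Z^+=0$. The error in the metric is $\Or(\Lambda^{-2})$.}

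For $Z^+<0$, \cref{eq:main} is AdS$_5\times S^5$, and its conformal boundary is the bath. For $Z^+>0$ we set $Z^+=R/L$ and $Z^a=Rx^a/L^2$ and obtain
\begin{align}
\label{eq:D3}
\begin{split}
ds^2&=H^{-1/2}dx^adx_a+H^{1/2}(dR^2+R^2d\Omega_5^2),\\
H&=1+L^4/R^4 .
\end{split}
\end{align}
This is the extremal D3-brane, including its asymptotically flat region. The two parts meet at its horizon $Z^+=0$. The first derivatives of \cref{eq:main} are Lipschitz there, so the curvature has no delta function. This extension differs from the analytic one \cite{GHT}, which has another flat region behind the horizon.

To prove (i), write $A_i=\pm a_i/w+b_i(w+E_i)$. For $r\leq\Lambda/2$, \cref{eq:A,eq:norm} give $|E_i'|\leq\frac43\lambda_ir^2\leq\eps^2r^2$. We integrate this bound starting from the axis on which $h_i$ vanishes, and expand \cref{eq:UV}. The result is
\begin{align}
\label{eq:expand}
\begin{split}
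h_i&=y_i\,(b_i+a_i/r^2)\,[1+\Or(\eps^2r^2)],\\
U_i&=b_i\,[1+\Or(\eps^2r^2)],\\
V_i&=a_i/r^4+b_i\lambda_i\,[1+\Or(r^2/\Lambda^2)],
\end{split}
\end{align}
with constants that do not depend on the solution. On compact subsets of $r>0$, \cref{eq:key,eq:norm} now yield
\begin{align}
\label{eq:WK}
\begin{split}
\W&=\eps^2(1+r^{-4})\,[1+\Or(\Lambda^{-2})],\\
K_i&=b_i^2\,[1+\Or(\eps^2)].
\end{split}
\end{align}
The $r^{-4}$ in $\W$ comes from the bath. The $1$ is all that remains of the five-branes.

Next we rewrite \cref{eq:metric} exactly as
\begin{align}
\label{eq:gamma}
\begin{split}
\frac{ds^2}{L^2}={}&\gamma_4\,ds^2_{\text{AdS}_5}+(\gamma_0-\gamma_4)\,d\mu^2+\gamma_0\,d\theta^2\\
&+\gamma_1\cos^2\!\theta\,d\Omega_{(1)}^2+\gamma_2\sin^2\!\theta\,d\Omega_{(2)}^2,
\end{split}
\end{align}
where $\gamma_0=2(K_1K_2)^{1/4}\W^{1/2}r^2/L^2$, $\gamma_4=\gamma_0/(\W r^2\cosh^2\!\mu)$ and $\gamma_i=\gamma_0h_i^2/(y_i^2K_i)$. Using $\eps\cosh\mu=r+\eps^2/4r$, we find
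\begin{align}
\label{eq:estimate}
\gamma_0,\ \gamma_1,\ \gamma_2,\ \gamma_4^{-1}=\sqrt{1+r^4}\;[1+\Or(r^2/\Lambda^2)].
\end{align}
Since $d\mu=dr/r$, and $r\to Z^+$ smoothly where $Z^+>0$, this gives \cref{eq:main}. \Cref{eq:WK} also gives $e^\Phi\to g$.

The error terms extend, with the same bounds, to a fixed complex neighborhood of the compact set in $(y_1,y_2)$. Cauchy's estimates therefore control their derivatives, as well as the quotients by powers of $y_i$ which appear in Cartesian coordinates at the axes. The fluxes are treated in the appendix. There we also prove (ii), by showing that for matched couplings \cref{eq:estimate} holds uniformly down to $r=0$.

The boost is essential. At fixed $\mu$ we have $r\to0$, and only the AdS$_5\times S^5$ of \cite{VRW} remains.

\subsection{Quantized Sequences}
Sequences which satisfy the assumptions of (ii) exist for every $N$ and $g$. The following is a variant of the families in \cite{VRW}, arranged so that the couplings match exactly.

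Take one stack of each kind and let $\tan t=\zeta/\xi$. Matched couplings mean $a_1b_2=a_2b_1=\pi\alpha'^2N/4$, which fixes the $a_i$. \Cref{eq:linking} becomes
\begin{align}
\label{eq:single}
n=\frac N{2p}+\frac{2t}{\pi}q,\qquad \hat n=\frac N{2q}+\Big(1-\frac{2t}\pi\Big)p .
\end{align}
Let $g=k_2/k_1$ in lowest terms. The equation $k_1n-k_2j=N$ has arbitrarily large positive integer solutions $(n,j)$. Choose
\begin{align}
\label{eq:family}
p=2j+k_1,\quad q=2n+k_2,\quad \hat n=j+k_1,
\end{align}
and define $t$ by the first equation in \eqref{eq:single}. The second then holds because $pn+q\hat n-pq=N$. As $j\to\infty$ we have $t\to\pi/4$, and hence
\begin{align}
\ell^4=\alpha'^2pq\sin2t\to\infty,\qquad \frac{b_2}{b_1}=\frac qp\cot t\to g.
\end{align}
A diagonal sequence reaches irrational $g$. For this family $\Lambda\simeq2/\eps$, so the error in the metric is $\Or(L^2/\ell^2)$.

By the dictionary of \cite{GW,VRW}, the boundary theory is a three-dimensional linear quiver. Its ranks rise in steps of $\hat n$ up to node $n$, which carries $p$ flavors. They then fall in steps of $j$ to $N$ at node $q$, which is the four-dimensional gauge group.

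\subsection{No Other Limits}
One might hope to recover a Randall--Sundrum brane from another sequence, or by zooming in on another region. Any five-sphere of a throat which respects $SO(3)\times SO(3)$ projects to an arc between the two axes, and so crosses the ray $\theta=\pi/4$. We therefore call a \emph{flat limit} any sequence of solutions \eqref{eq:A}, each with a marked point on this ray, such that at the marked point the AdS$_4$ radius diverges while the radius of the first two-sphere has a finite non-zero limit. We hold $\alpha'$ fixed, but not $N$. By rescaling $w$ we put the marked point at $w_0=e^{i\pi/4}$.

\emph{After passing to a subsequence, and possibly replacing $w$ by $1/\bar w$, the Einstein metric of every flat limit converges over the open quadrant to}
\begin{align}
\label{eq:class}
\begin{split}
ds^2&=H^{-1/2}dx^adx_a+H^{1/2}ds^2_{\mathbb R^6},\\
H&=\sum_{i=1,2}\int_{[0,\infty]}\frac{1+\xi^4}{|\xi^2\mp w^2|^2}\,d\nu_i(\xi).
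\end{split}
\end{align}
\emph{Here $y_1,y_2$ are the radii in $\mathbb R^6=\mathbb R^3\times\mathbb R^3$, and the $\nu_i$ are finite positive measures, not both zero. If $p_A,q_B$ are integers and $e^{\Phi(w_0)}$ has a finite non-zero limit, then $H=H_0+Q/r^4$ with constants $H_0,Q\geq0$.}

The proof is in the appendix. The kernel in \cref{eq:class} is the potential of D3-branes spread over a two-sphere of radius $\xi$. At finite coupling the only possibilities are thus ten-dimensional Minkowski space, AdS$_5\times S^5$ and \cref{eq:D3}.

By the Cauchy--Schwarz inequality the kernel is at least $1/(1+r^4)$. The norm $\int_{\mathbb R^6}H$ of the four-dimensional massless graviton therefore diverges in every case. No flat limit localizes gravity.

\section{Flat-Space Holography}
\subsection{The Scaling of the Defect}
As in \cite{Neuenfeld}, we count boundary degrees of freedom by $\ell^2/G_4$. We obtain the four-dimensional Newton constant by reducing on the region $r>1$, which replaces the brane. Let $f_4$ be the local AdS$_4$ radius in \cref{eq:metric}. Then $\ell^2/G_4=\V/G_{10}$, with
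\begin{align}
\label{eq:V}
\V=\int_{r>1}f_4^2\,\text{vol}_6=256\pi^2\int_{r>1}\W h_1^2h_2^2\,d^2y .
\end{align}
We normalize $c_\text{defect}$ like a three-sphere free energy,
\begin{align}
\label{eq:cdef}
c_\text{defect}=\frac{\pi\ell^2}{2G_4}=\frac{N^2\V}{\pi^3L^8}.
\end{align}
In the appendix we prove that along every flux-quantized sequence obeying \cref{eq:limit},
\begin{align}
\label{eq:bound}
c_\text{defect}&\geq\frac{16}{5}N^2\Big(\frac\ell L\Big)^8\,[1-\Or(\eps^6)],\\
\label{eq:mass}
m^2\ell^2&\leq\frac{15}{64}\Big(\frac L\ell\Big)^8\,[1+\Or(\eps^2)].
\end{align}
Here $m^2\ell^2=\Delta(\Delta-3)$ is the lowest spin-two eigenvalue. For the family \eqref{eq:family} we find
\begin{align}
\label{eq:exact}
\frac{c_\text{defect}}{N^2}\Big(\frac L\ell\Big)^8\to7\zeta(3).
\end{align}
The exponent in \cref{eq:bound} is therefore optimal, and its constant is within a factor of $2.7$ of the best possible one.

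For a four-dimensional thin brane, the limit of \cite{Neuenfeld} keeps $e^{2\eta}/c_\text{defect}$ fixed. By \cref{eq:eta,eq:bound}, this ratio tends to zero along every one of our sequences, and $G_4$ vanishes at least as fast as $\ell^{-6}$. The family \eqref{eq:family} instead has
\begin{align}
\frac{N^2e^{8\eta}}{c_\text{defect}}\to\frac{256}{7\zeta(3)}.
\end{align}

Four-dimensional gravity thus switches off, as was argued for the unboosted thin brane in \cite{GK}. However, $G_{10}$ stays fixed, and six dimensions decompactify. The bath also stays coupled to the flat region. On \cref{eq:D3}, an s-wave graviton polarized along the brane with frequency $\omega\ll1/L$ crosses the throat with probability $\pi^2(\omega L)^8/256$ \cite{Klebanov}, which does not depend on $\ell$.

\subsection{Contraction of the Superalgebra}
The Wigner-\.In\"on\"u contraction of \cite{Neuenfeld} extends to the full algebra $\mathfrak{osp}(4|4)$. Let $X^5=(X^++X^-)/2$. The unbroken isometries of AdS$_5$ are $L_{ab}$ and $L_{a5}$, and in boosted coordinates
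\begin{align}
P_a=\frac{L_{a5}}{\ell}\to\frac1L\Big(Z^+\frac{\partial}{\partial Z^a}+2Z_a\frac{\partial}{\partial Z^-}\Big).
\end{align}
These vectors preserve $Z^+$, so they are Killing vectors of \cref{eq:main}. In \cref{eq:D3} they equal $\partial/\partial x^a$. The sixteen supercharges anticommute to $L_{a5}$, $L_{ab}$ and the $\mathfrak{so}(4)$ generators. If we divide them by $\sqrt\ell$, only $P_a$ survives in the anticommutator, and we obtain $\mathcal N=4$ Poincar\'e supersymmetry. The $\mathfrak{so}(4)$ is enhanced to $\mathfrak{so}(6)$ in \cref{eq:main}.

\section{Entanglement Entropies}
\paragraph{The Vacuum.} The metric \eqref{eq:main} agrees with AdS$_5\times S^5$ on $Z^+\leq0$, and so do its first derivatives. Any extremal surface of AdS$_5$ in this region, times $S^5$, is therefore still extremal and has the same area. This includes the surfaces of \cite{CHM}, which were used in \cite{Neuenfeld} to compute the instantaneous entropy at retarded time $u$. They lie on the horizon $Z^+=0$ and are copies of $\mathbb H^3\times S^5$. With the cutoff $\cosh\rho=1/\delta$ they give
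\begin{align}
S=\frac{N^2}{2\pi}\text{Vol}(\mathbb H^3)=N^2\Big[\frac{s^2}{\delta^2}-\log\frac s\delta+\Or(1)\Big],
\end{align}
where $s^2=L^2/(L^2+u^2)$. With the same choice of surface, the thin-brane answer carries over unchanged. It is insensitive to whether the flat region has four or ten dimensions.

\paragraph{Black Holes.} The field equations depend on the AdS$_4$ fiber only through its Ricci tensor. We may thus replace $\ell^2ds^2_{\text{AdS}_4}$ by an AdS--Schwarzschild metric with fixed horizon radius $r_h$. By \cref{eq:WK}, the limit is \cref{eq:D3} with $dx^adx_a$ replaced by the Schwarzschild metric. Its entropy is at least $2c_\text{defect}r_h^2/\ell^2$, which by \cref{eq:bound} grows at least as $\ell^6$. A black hole with finite entropy in the limit cannot be of this form, since this horizon fills the six new directions.

\section{Conclusions}
We have shown that the boosted flat-space limit of AdS coupled to a bath is realized by explicit gauge theories. The null defect and the contraction of the symmetry algebra are as in the thin-brane model. The Randall--Sundrum brane is replaced by the mouth of a D3-brane throat, which opens into ten-dimensional Minkowski space at fixed $N$, $\alpha'$ and $g$.

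Our proofs concern the supergravity backgrounds, and the classification covers the half-BPS vacua \eqref{eq:A}. For $1/N\ll g\ll1$ the limiting geometry is weakly curved and weakly coupled. We therefore expect boosted BCFT correlators to converge to string amplitudes in the presence of $N$ D3-branes, but we have not shown this. It also remains to compute a Page curve for a black hole localized in the flat region.

\begin{thebibliography}{99}
\bibitem{Susskind} L.~Susskind, arXiv:hep-th/9901079.
\bibitem{Polchinski} J.~Polchinski, arXiv:hep-th/9901076.
\bibitem{Neuenfeld} D.~Neuenfeld, \emph{The Flat-Space Limit of AdS Coupled to a Bath}, arXiv:2508.03798.
\bibitem{KR} A.~Karch and L.~Randall, arXiv:hep-th/0011156.
\bibitem{RS} L.~Randall and R.~Sundrum, arXiv:hep-th/9906064.
\bibitem{HOTW} P.-X.~Hao, N.~Ogawa, T.~Takayanagi and T.~Waki, arXiv:2509.00652.
\bibitem{MS} R.~C.~Myers and B.~Sivilotti, arXiv:2611.31414.
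\bibitem{GW} D.~Gaiotto and E.~Witten, arXiv:0804.2902; arXiv:0807.3720.
\bibitem{DEG} E.~D'Hoker, J.~Estes and M.~Gutperle, arXiv:0705.0022; arXiv:0705.0024.
\bibitem{ABBS} O.~Aharony, L.~Berdichevsky, M.~Berkooz and I.~Shamir, arXiv:1106.1870.
\bibitem{ABEG} B.~Assel, C.~Bachas, J.~Estes and J.~Gomis, arXiv:1106.4253.
\bibitem{MN} J.~Maldacena and C.~N\'u\~nez, arXiv:hep-th/0007018.
\bibitem{BE} C.~Bachas and J.~Estes, arXiv:1103.2800.
\bibitem{VRW} M.~Van Raamsdonk and C.~Waddell, arXiv:2109.04479.
\bibitem{BL} C.~Bachas and I.~Lavdas, arXiv:1807.00591.
\bibitem{Hashimoto} A.~Hashimoto, arXiv:hep-th/9903227.
\bibitem{Intriligator} K.~Intriligator, arXiv:hep-th/9909082.
\bibitem{JMP} E.~J{\o}rstad, R.~C.~Myers and S.~Pasterski, arXiv:2606.13889.
\bibitem{Bena} I.~Bena, A.~Bourget, R.~Dulac, D.~Toulikas and N.~P.~Warner, arXiv:2603.15731.
\bibitem{GHT} G.~W.~Gibbons, G.~T.~Horowitz and P.~K.~Townsend, arXiv:hep-th/9410073.
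\bibitem{GK} H.~Geng and A.~Karch, arXiv:2006.02438.
\bibitem{Klebanov} I.~R.~Klebanov, arXiv:hep-th/9702076; S.~S.~Gubser, I.~R.~Klebanov and A.~A.~Tseytlin, arXiv:hep-th/9703040.
\bibitem{CHM} H.~Casini, M.~Huerta and R.~C.~Myers, arXiv:1102.0440.
\end{thebibliography}

\section{Appendix}

\subsection{The Fluxes}
Up to constant factors, the three-forms of \cite{DEG} are $dB_i\wedge\text{vol}(S^2_{(i)})$, with
\begin{align}
B_1=\re A_2-\frac{h_1D}{K_1},\qquad B_2=\im A_1-\frac{h_2D}{K_2},
\end{align}
and $D=\re(A_1'\overline{A_2'})$. On compact subsets of $r>0$ we have $A_i=b_i[w+\Or(\eps^2)]$. Together with \cref{eq:WK}, this shows that the leading terms cancel. Hence $B_1=\Or(b_2\eps^2)$ and $B_2=\Or(b_1\eps^2)$. Both are $\Or(\eps)$, as are their derivatives.

The five-form is $(1+*)\,e^{0123}\wedge\mathcal F$, where $e^{0123}$ is the proper volume form of the AdS$_4$ fiber and $\mathcal F$ is a one-form on the quadrant. Its contribution to the Ricci tensor is proportional to $-|\mathcal F|^2g_{ab}$ along AdS$_4$ and to $|\mathcal F|^2g_{ij}-2\mathcal F_i\mathcal F_j$ along the quadrant. The metric converges smoothly, while $d\Phi$ and the three-forms tend to zero. Einstein's equations then show that $\mathcal F_i\mathcal F_j$ converges smoothly to its value for \cref{eq:D3}, which vanishes nowhere. Thus $\mathcal F$ converges, with its sign fixed by that of the D3 charge. This completes the proof of (i).

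\subsection{Convergence Across the Horizon}
For matched couplings, \cref{eq:norm} gives $a_i/b_i=\eps^2/4$. Set $\kappa=1+\eps^2/4r^2$, so that $\kappa r=\eps\cosh\mu\geq\eps$. The following estimates are uniform in $0<r\leq c\Lambda$, where $c$ is a small numerical constant. Recall that $\eps\leq2/\Lambda$. \Cref{eq:key,eq:expand} give
\begin{align}
\begin{split}
h_i&=b_iy_i\kappa\,[1+\Or(r^2/\Lambda^2)],\\
\W&=\frac{\eps^2(1+r^4)}{\kappa^2r^4}\,[1+\Or(r^2/\Lambda^2)].
\end{split}
\end{align}
From the identity $|1\mp\eps^2/4w^2|^2=\kappa^2-\eps^2y_i^2/r^4$, the two terms in $K_i$ are
\begin{align}
\begin{split}
\frac{|\nabla h_i|^2}{b_i^2}&=\kappa^2-\frac{\eps^2y_i^2}{r^4}+\Or(\kappa\eps^2r^2),\\
\frac{\W h_i^2}{b_i^2}&=\Big(\frac{\eps^2y_i^2}{r^4}+\eps^2y_i^2\Big)[1+\Or(r^2/\Lambda^2)].
\end{split}
\end{align}
The terms $\eps^2y_i^2/r^4$ cancel in the sum. Since they are at most $\kappa^2$, and $\eps^2y_i^2\leq4r^2/\Lambda^2$, we find
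\begin{align}
K_i=b_i^2\kappa^2\,[1+\Or(r^2/\Lambda^2)].
\end{align}
All factors of $\kappa$ drop out of $e^\Phi$ and of the coefficients in \cref{eq:gamma}. This proves that the dilaton converges uniformly and that \cref{eq:estimate} holds down to $r=0$.

It remains to control $d\mu=d\sigma/\kappa r$, which grows like $1/\eps$ at the horizon. The factor $r^2$ in the error term of \cref{eq:estimate} compensates for this. For bounded $r$,
\begin{align}
(\gamma_0-\gamma_4)\,d\mu^2=\Big[\frac{r^2}{\kappa^2\sqrt{1+r^4}}+\Or(\Lambda^{-2})\Big]d\sigma^2 .
\end{align}
With $\sigma_+=\max(\sigma,0)$, \cref{eq:sigma} and the definition of $\kappa$ imply
\begin{align}
0\leq r^2-\sigma_+^2\leq\frac{\eps^2}2,\qquad 0\leq r^2-\frac{r^2}{\kappa^2}\leq\frac{\eps^2}2 .
\end{align}
On compact sets $\sigma=Z^++\Or(\eps^2)$, and the same holds for its derivatives. Every component of \cref{eq:gamma} therefore differs from that of \cref{eq:main} by $\Or(\Lambda^{-2})$. This proves (ii).

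\subsection{Classification of Flat Limits}
We write $\asymp$ for equality up to factors which are bounded above and below, uniformly in the solution and for $w$ in a compact subset of the open quadrant. Let $u_i=U_i(w_0)$ and $v_i=V_i(w_0)$. We have $|\xi^2\mp w^2|^2\asymp1+\xi^4$, with equality at $w_0$. Hence $U_i\asymp u_i$ and $V_i\asymp v_i$. Furthermore,
\begin{align}
\label{eq:hint}
h_i=\int\frac{dm_i(\xi)}{2\xi}\artanh\frac{2\xi y_i}{\xi^2+r^2}\asymp u_i+v_i,
\end{align}
because the integrand, which equals $y_i/r^2$ at $\xi=0$, is $\asymp1/(1+\xi^2)$. In terms of $t_i=v_i/(u_i+v_i)$, \cref{eq:key} gives
\begin{align}
\label{eq:ti}
\W\asymp t_1(1-t_2)+t_2(1-t_1).
\end{align}

At $w_0$ we have $|\nabla h_i|^2=u_i^2+v_i^2$, and so $K_i\asymp h_i^2$. The squared ratio of the sphere radius to the AdS$_4$ radius is then $\W h_1^2/K_1\asymp\W$. In a flat limit this tends to zero. By \cref{eq:ti}, a subsequence has $(t_1,t_2)\to(0,0)$ or $(1,1)$.

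The inversion $w\to1/\bar w$ fixes $w_0$, sends $\xi\to1/\xi$ and exchanges $u_i$ with $v_i$. It turns the atom of $m_i$ at $\xi=0$ into a constant term $a_i$ in $A_i'$ and $U_i$, which does not affect the argument below. We may therefore assume that
\begin{align}
\varrho\equiv v_1/u_1+v_2/u_2\to0 .
\end{align}
From
\begin{align}
A_i'(w)-A_i'(w_0)=\int\frac{\pm(w^2-w_0^2)\,dm_i}{(\xi^2\mp w^2)(\xi^2\mp w_0^2)}=\Or(v_i)
\end{align}
we conclude that $A_i'$ and $U_i$ both equal $u_i[1+\Or(\varrho)]$. This remains true up to the axis $y_i=0$, where $h_i$ vanishes. Integrating from there gives $h_i=u_iy_i[1+\Or(\varrho)]$. Since $\W=\Or(\varrho)$, we also have $K_i=u_i^2[1+\Or(\varrho)]$.

We insert these into \cref{eq:metric,eq:key}. Up to relative errors $\Or(\varrho)$,
\begin{align}
\begin{split}
ds^2&=\tilde H^{-1/2}\,4u_1u_2\,ds^2_{\text{AdS}_4}+\tilde H^{1/2}ds^2_{\mathbb R^6},\\
\tilde H&=8(u_2V_1+u_1V_2),
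\end{split}
\end{align}
and $e^\Phi=u_2/u_1$. By the definition of a flat limit, $\tilde H(w_0)$ has a finite non-zero limit and $u_1u_2\to\infty$. The AdS$_4$ factor, of radius $2\sqrt{u_1u_2}$, therefore becomes Minkowski space.

The function $\tilde H$ has the form \eqref{eq:class}, with
\begin{align}
d\tilde\nu_1=\frac{8u_2\,dm_1}{1+\xi^4},\qquad d\tilde\nu_2=\frac{8u_1\,dm_2}{1+\xi^4}.
\end{align}
The total mass of these measures is $\tilde H(w_0)$. A subsequence thus converges weakly on the compact interval $[0,\infty]$. The kernel and its $w$-derivatives are continuous on this interval, and \cref{eq:class} follows.

Finally, suppose that $u_2/u_1$ has a finite non-zero limit. Then both $u_i$ diverge. A stack with $p_A\geq1$ contributes a mass of at least $8\alpha'u_2\xi_A/(1+\xi_A^4)$ to $\tilde\nu_1$. As the total mass is bounded, every compact subset of $(0,\infty)$ eventually contains no $\xi_A$, and likewise no $\zeta_B$. The limiting measures are supported at $0$ and $\infty$, where the kernel equals $r^{-4}$ and $1$, respectively.

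\subsection{Bounds on the Defect and the Graviton Mass}
Let a bar denote a quantity evaluated at $a_i=0$, and set $\phi=\bar h_1\bar h_2$. By \cref{eq:key}, the integrand in \cref{eq:V} increases with both $a_i$. By \cref{eq:expand}, its barred version is $\Or(\eps^2b_1^2b_2^2)=\Or(\eps^6\ell^8)$ on $r<1$. Hence $\V\geq\bar\V-\Or(\eps^6\ell^8)$, where
\begin{align}
\label{eq:Vbar}
\bar\V=256\pi^2\int\bar\W\phi^2\,d^2y=128\pi^2\int|\nabla\phi|^2\,d^2y
\end{align}
is integrated over the whole quadrant. We used $\nabla^2\phi=-2\bar\W\phi$. There are no boundary terms, because $\phi$ vanishes on both axes, decays as $r^{-2}$, and is $\Or(d\log d)$ at distance $d$ from a five-brane.

Apply $\artanh z\geq z$ in \cref{eq:hint}, and then Jensen's inequality with the weights $\alpha'p_A/b_1\xi_A$ or $\alpha'q_B/b_2\zeta_B$. This gives
\begin{align}
\label{eq:jensen}
\bar h_i\geq\frac{b_iy_i}{1+\lambda_ir^2}.
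\end{align}
By \cref{eq:norm}, $(1+\lambda_1r^2)(1+\lambda_2r^2)\leq(1+\eps^2r^2/4)^2$. Therefore
\begin{align}
\phi\geq\chi\equiv\frac{\ell^4}{4}e_1e_2,\qquad e_i=\frac{\eps y_i}{1+\eps^2r^2/4}.
\end{align}
Stereographic projection maps the quadrant to a quarter of the unit sphere, on which $e_1$ and $e_2$ are two of the Cartesian coordinates. So $\chi$ is a non-negative spherical harmonic of degree two. It vanishes on the axes and obeys $-\nabla^2\chi\geq0$. It follows that
\begin{align}
\begin{split}
\int\big(|\nabla\phi|^2-|\nabla\chi|^2\big)={}&\int|\nabla(\phi-\chi)|^2\\
&+2\int(\phi-\chi)(-\nabla^2\chi)\geq0 .
\end{split}
\end{align}
The Dirichlet integral is conformally invariant. On the quarter sphere, which has area $\pi$, the eigenvalue is $6$ and the mean of $e_1^2e_2^2$ is $1/15$. Hence $\int|\nabla\chi|^2=\pi\ell^8/40$ and $\bar\V\geq\frac{16}5\pi^3\ell^8$. This proves \cref{eq:bound}.

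The lowest spin-two eigenvalue is the minimum of a Rayleigh quotient \cite{BE,BL}, which for \cref{eq:metric} reads
\begin{align}
m^2\ell^2=\min_\psi\frac{\int h_1^2h_2^2\,|\nabla\psi|^2\,d^2y}{\int\W h_1^2h_2^2\,\psi^2\,d^2y}.
\end{align}
We use the profile found in \cite{BL} as a trial function. That is, we take $\psi=1$ for $r\geq1$, and $\partial_\mu\psi\propto\cosh^{-4}\!\mu$ for $r<1$ with $\psi\to0$ at the bath. For $r<1$, \cref{eq:expand,eq:norm} give
\begin{align}
h_1h_2\leq\frac{L^4}{4}\cosh^2\!\mu\,\sin\theta\cos\theta\;[1+\Or(\eps^2)],
\end{align}
whether or not the couplings are matched. Also $\int_{-\infty}^\eta\cosh^{-4}\!\mu\,d\mu=\frac43+\Or(\eps^4)$. After multiplication by $256\pi^2$, the numerator is thus at most $\frac34\pi^3L^8[1+\Or(\eps^2)]$, while the denominator is at least $\V$. The bound on $\V$ now gives \cref{eq:mass}.

\subsection{The Coefficient for Two Stacks}
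For the family \eqref{eq:family} we have $a_i/b_i=\eps^2/4$ and $\lambda_i/\eps^2\to1/4$. \Cref{eq:jensen} and the bound $\bar V_i\geq b_i\lambda_i/(1+\lambda_ir^2)^2$ imply
\begin{align}
\begin{split}
1\leq h_i/\bar h_i&\leq1+\frac{\eps^2}{4}(r^{-2}+\lambda_i),\\
1\leq V_i/\bar V_i&\leq1+\frac{\eps^2}{4\lambda_i}(r^{-2}+\lambda_i)^2 .
\end{split}
\end{align}
These ratios are bounded for $r\geq1$ and tend to one uniformly for $r\geq\eps^{-1/2}$. The region $r<\eps^{-1/2}$ contributes a fraction $\Or(\eps^3)$ of $\bar\V$. Hence $\V/\bar\V\to1$.

The ratio $\bar\V/\ell^8$ is a continuous function of $t$ alone, so we may set $t=\pi/4$. Then $\bar h_1=\frac12\alpha'p\artanh e_1$ and $\bar h_2=\frac12\alpha'q\artanh e_2$. On the unit sphere $\nabla e_1\cdot\nabla e_2=-e_1e_2$, and \cref{eq:Vbar} becomes
\begin{align}
\bar\V=16\pi^3\ell^8\,\langle G(e_1)G(e_2)\rangle,\quad G(z)=\frac{z\artanh z}{1-z^2},
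\end{align}
where $\langle\cdot\rangle$ is the mean over the sphere. We expand $G(z)=\sum_{k\geq1}O_kz^{2k}$, with $O_k=1+\frac13+\dots+\frac1{2k-1}$. Averaging around the $e_2$-axis and integrating by parts once gives
\begin{align}
\langle e_1^{2k}G(e_2)\rangle=\frac{(2k-1)!!}{(2k)!!}\int_0^1(1-z^2)^kG\,dz=\frac1{4k^2}.
\end{align}
The Euler sum $\sum_kO_k/k^2=\frac74\zeta(3)$ then yields $\bar\V=7\zeta(3)\pi^3\ell^8$. With \cref{eq:cdef}, this is \cref{eq:exact}.

\end{document}
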